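\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\sK}{\mathsf K}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Damping and depletion at critical regularity]{Linear inviscid damping and vorticity depletion at critical regularity, and for shear flows of finite type}
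\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler equation linearized around a spectrally stable periodic shear flow with finitely many critical points. When these points are non-degenerate, we prove the optimal pointwise damping and depletion bounds for data in the scale-critical space $B^{5/2}_{2,1}$, with no loss in the wave number. The bounds fail in $H^{5/2}$. Earlier results required $H^4$ data and two critical points (Beekie, Chen and Jia), or $H^3$ data and the Kolmogorov flow (Chen, Jia, Wei and Zhang). We compute the self-similar limit of the solution at each critical point, and conclude that all the rates are attained. If a critical value is also taken at a regular point, the $H^2$ norm of the vorticity profile can grow, at the sharp rate $\sqrt{\log t}$. If the flow has critical points of maximal order $n\ge3$, the two velocity components decay at the sharp rates $t^{-1/n}$ and $t^{-2/n}$.
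\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The vorticity $\omega$ and the stream function $\psi$ of an ideal fluid on a two dimensional torus obey
\[
\p_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad \Delta\psi=\omega .
\]
Every shear flow $(b(y),0)$ is a steady state. The shear mixes a small perturbation, and the perturbed velocity decays. A periodic profile $b$ necessarily has critical points, where mixing is weak. Bouchet and Morita \cite{BM} discovered that the linearized dynamics compensates for this by depleting the vorticity at those points.

The best pointwise descriptions of this effect are due to Chen, Jia, Wei and Zhang \cite{CJWZ} for $b=\cos y$, and to Beekie, Chen and Jia \cite{BCJ} for spectrally stable flows with two non-degenerate critical points. The second result costs one more derivative and a power of the wave number. Here we remove both losses, and lower the regularity to its exact threshold, which is below that of either paper. We also allow any finite number of critical points, of any finite order.

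\subsection{Main equations}
On $\T_{2\pi\kappa}\times\T$, with $\kappa>0$, the linearized equation is
\begin{equation}\label{main}
\p_t\omega+b(y)\p_x\omega-b''(y)\p_x\psi=0,\qquad \Delta\psi=\omega,\qquad \omega|_{t=0}=\omega_0 .
\end{equation}
We assume that $\omega$ and $\psi$ have zero mean in $x$, and write $(u^x,u^y)=\nabla^\perp\psi$. For $\kappa k\in\Z\setminus\{0\}$, the $k$-th Fourier coefficients in $x$ satisfy
\begin{equation}\label{maink}
\p_t\omega_k+ikL_k\omega_k=0,\qquad \Delta_k\psi_k=\omega_k,\qquad L_k:=b-b''\Delta_k^{-1},\quad \Delta_k:=\p_y^2-k^2 .
\end{equation}

\subsection{Main results}

\begin{assumption}\label{ass}
The profile $b$ has the following two properties.
\begin{itemize}
\item It has finitely many critical points $y_j$, and $b-b(y_j)$ vanishes at $y_j$ to a finite order $n_j\ge2$. With $n:=\max_jn_j$, we have $b\in C^{\max(6,n)}(\T)$.
\item For $\kappa k\in\Z\setminus\{0\}$, the operator $L_k$ on $L^2(\T)$ has no non-real eigenvalue and no singular limiting mode (Definition \ref{def:mode}).
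\end{itemize}
\end{assumption}

This assumption is in force throughout. It covers all the flows considered in \cite{BCJ}. Its second part follows from the first when $\kappa$ is small (Remark \ref{rem:large}).

\begin{theorem}\label{thm1}
Let $n=2$. The solution of \eqref{main} satisfies, for $t\ge0$,
\begin{align}
\langle t\rangle^2\|\psi(t)\|_{L^\infty}+\langle t\rangle^2\|u^y(t)\|_{L^\infty}+\langle t\rangle\|u^x(t)\|_{L^\infty}&\lesssim\|\omega_0\|_{B^{5/2}_{2,1}},\label{2d1}\\
|\omega(t,x,y)|&\lesssim\big(|b'(y)|^2+\langle t\rangle^{-1}\big)\|\omega_0\|_{B^3_{2,1}}.\label{2d2}
\end{align}
For every such flow, \eqref{2d1} holds with the $H^s$ norm on the right if and only if $s>5/2$, and \eqref{2d2} does so if and only if $s>3$.
\end{theorem}

To state the bounds for one mode, let $\Pi_N$, $N\in2^\Z$, be the projection onto the $y$-frequencies $\xi$ with $N\le(k^2+\xi^2)^{1/2}<2N$. Set
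\[
\|h\|_{\mathcal B_k}:=\sum_NN^{5/2}\|\Pi_Nh\|_{L^2},\qquad \|h\|_{H^s_k}:=\|(-\Delta_k)^{s/2}h\|_{L^2}.
\]
We call $b$ \emph{resonant} if some critical value is also taken at a point where $b'\ne0$. A flow with two critical points is never resonant.

\begin{theorem}\label{thm2}
Let $n=2$, $M_k:=\|\omega_{0k}\|_{\mathcal B_k}$ and $T:=|k|t+k^2$. Uniformly in $k$, $t\ge0$ and $y\in\T$,
\begin{subequations}\label{bds}
\begin{align}
|\psi_k|&\lesssim T^{-2}M_k,\label{b1}\\
|\p_y\psi_k|&\lesssim\big(T^{-3/2}+|b'|T^{-1}\big)M_k,\label{b2}\\
|\omega_k|&\lesssim\min\big(T^{-1}+|b'|^2,\ |k|^{-2}\big)M_k,\label{b3}\\
|\p_y(e^{iktb}\omega_k)|&\lesssim\min\big(T^{-1/2}+|b'|,\ |k|^{-1}\big)M_k,\label{b4}\\
|\p_y(e^{iktb}\psi_k)|&\lesssim T^{-3/2}M_k,\label{b5}\\
\|e^{iktb}\omega_k\|_{H^2_k}&\lesssim|k|^{-1/2}\,\Theta\,M_k.\label{b6}
\end{align}
\end{subequations}
Here $\Theta:=\log^{1/2}(2+t/|k|)$ if $b$ is resonant, and $\Theta:=1$ otherwise.
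\end{theorem}

The next theorem identifies the solution near a critical point and shows that Theorem \ref{thm2} is sharp.

\begin{theorem}\label{thm3}
Let $n=2$. Fix $k>0$ and a critical point $y_j$, and put
\[
B(Y):=\tfrac12b''(y_j)Y^2,\qquad \fa(\omega_{0k}):=\frac{\Delta_k(\omega_{0k}/b'')(y_j)}{3b''(y_j)} .
\]
There are a smooth odd function $\Xi$ with $\Xi'(0)\neq0$, depending only on $b''(y_j)$, and a bounded linear functional $\fb$ on $\mathcal B_k$, such that for all $\omega_{0k}\in\mathcal B_k$,
\begin{equation}\label{selfsim}
(kt)^2e^{iktb(y_j)}\psi_k\Big(t,y_j+\frac{Y}{\sqrt{kt}}\Big)\longrightarrow-\fa\,e^{-iB(Y)}+\fb\,\Xi(Y)\quad\text{in }C^2_{\rm loc}(\R)\text{ as }t\to\infty .
\end{equation}
Moreover, the following statements hold.
\begin{enumerate}
\item[(i)] The functionals $\fa,\fb$ are linearly independent. For a datum with $\fa\fb\ne0$, the left sides of \eqref{b1}--\eqref{b5} at $y=y_j$ are asymptotic to positive multiples of $t^{-2}$, $t^{-3/2}$, $t^{-1}$, $t^{-1/2}$, $t^{-3/2}$, and $|b'|^2$ cannot be replaced by $o(|b'|^2)$ in \eqref{b3}.
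\item[(ii)] Each of \eqref{b1}--\eqref{b5} is false if $M_k$ is replaced by $C_k\|\omega_{0k}\|_{H^{5/2}}$, for any $C_k$.
\item[(iii)] Suppose that the level set $\{b=b(y_j)\}$ contains points other than $y_j$, and that $b'b''\neq0$ at all of them. If $\omega_{0k}\in H^4$ and $\fb\ne0$, then
\[
\limsup_{t\to\infty}\,(\log t)^{-1/2}\,\|\p_y^2(e^{iktb}\omega_k)\|_{L^2}>0 .
\]
\end{enumerate}
\end{theorem}

At a degenerate critical point $|\omega_k(t,y_j)|$ is conserved, so there is no depletion. Damping persists, at slower rates.

\begin{theorem}\label{thm4}
Let $n\ge3$ and $T=|k|t+k^2$. Uniformly in $k$ and $t\geq0$,
\begin{equation}\label{deg}
T^{2/n}\|\psi_k\|_{L^\infty}+T^{1/n}\|\p_y\psi_k\|_{L^\infty}+\|\omega_k\|_{L^\infty}\lesssim\|\omega_{0k}\|_{H^1(\T)} .
\end{equation}
In particular, $\langle t\rangle^{2/n}\|u^y\|_{L^\infty}+\langle t\rangle^{1/n}\|u^x\|_{L^\infty}\lesssim\|\omega_0\|_{H^{5/2}}$. If $\omega_{0k}(y_j)\ne0$ at a critical point of order $n$, then each of the three terms on the left of \eqref{deg} has a positive lower limit as $t\to\infty$.
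\end{theorem}

We do not claim that the regularity assumed in Theorem \ref{thm4} is minimal.

\subsection{Main ideas and outline}
As in \cite{WZZ19,IIJ,BCJ}, we work with the Rayleigh equation
\begin{equation}\label{ray}
A\phi=\frac{\omega_{0k}}{b-\zeta},\qquad A=A_\zeta:=-\p_y^2+k^2+\frac{b''}{b-\zeta},\qquad \zeta=\lambda+i\epsilon .
\end{equation}
Section \ref{sec:rep} expresses the solution at time $t$ through $\phi$ on the single line $\epsilon=1/(|k|t)$. Section \ref{sec:lap} proves a limiting absorption principle by the compactness and blow-up method of Wei, Zhang and Zhao \cite{WZZ19}. Ionescu, Iyer and Jia \cite{IIJ} observed that the potential in $A$ is a repulsive inverse square potential near a critical point. In Section \ref{sec:green} we combine their observation with an exact barrier, and bound the Green's function of the full operator with the endpoint exponents.

For $n=2$ the function $\phi$ contains a logarithm, and the main point of \cite{BCJ} is that it does not affect the decay. Our treatment of it rests on three exact local solutions. With $z=y-y_j$ and $b_j=b-b(y_j)$,
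\begin{equation}\label{exact}
A\,e^{\pm kz}=\frac{b''e^{\pm kz}}{b-\zeta},\qquad (A-k^2)\big[b_j-(b-\zeta)\log(b-\zeta)\big]=\frac{(b_jb')'}{b-\zeta}.
\end{equation}
The numerators span all Taylor polynomials of degree two at $y_j$. For a datum of frequency $N$ we subtract these solutions on the scale $|z|\lesssim1/N$. This replaces the subtraction of $\omega_{0k}/b''$ in \cite{IIJ,BCJ}, which costs two derivatives. In Section \ref{sec:sdf} we estimate the remainder by commuting with a vector field tangent to the critical layers, so no singular expansions are needed. The vector field is a version of the good derivative of \cite{J,BCJ}; see also \cite{GNRS}. Where it matters, the datum is estimated in $L^2_\lambda$, in the spirit of the space-time estimates of \cite{WZZhu}. Then each commutation costs exactly one derivative.

Section \ref{sec:main} converts these bounds into decay, and Section \ref{sec:opt} proves Theorem \ref{thm3}. The functional $\fb$ measures the mismatch between the quadratic coefficients of the remainder on the two sides of $y_j$.

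\subsection{Related results and comparison with existing literature}
Sharp linear damping for general monotone shears goes back to \cite{WZZ18}. Depletion was proved in \cite{WZZ19}, together with $L^2$ decay rates for symmetric flows. The Kolmogorov flow was treated in \cite{WZZ20}, and flows without symmetry in \cite{IIJ}. We refer to \cite{BCJ24} for bounds uniform in the viscosity, to \cite{BCV} for vortices, and to \cite{DJ} for the dipole.

For $s>5/2$ we have $M_k\lesssim_s|k|^{5/2-s}\|\omega_{0k}\|_{H^s_k}$. With $s=4$, Theorem \ref{thm2} improves each of the six bounds of \cite[Theorem 1.4]{BCJ} by more than a factor $|k|^{-1/2}$. With $s=3$, it extends all six bounds of \cite[Theorem 1.2]{CJWZ} to non-resonant flows. It also replaces the rate $t^{-6/5}$ obtained there for \eqref{b5} by $t^{-3/2}$. A rate close to $t^{-3/2}$ was conjectured in \cite{CJWZ}, and $t^{-3/2}$ was proved for $H^4$ data in \cite{BCJ}. Thus Theorem \ref{thm2} is new even for $b=\cos y$. Theorem \ref{thm3}(iii) shows that the uniform $H^2$ bound of \cite{CJWZ,BCJ} does not extend to all flows with more than two critical points.

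Bian and Grenier \cite{BG24} obtained pointwise bounds with logarithmic corrections near non-degenerate extrema, and remarked that their technique could be applied at degenerate points. In \cite{BG25} they described the solutions of the Rayleigh equation near critical points of any order. We do not know of earlier sharp decay rates for $n\ge3$.

\subsection{Notation}
Implicit constants depend only on $b$ and $\kappa$, except in Section \ref{sec:opt}. By conjugation we may take $k>0$, so that $k\gtrsim1$. We drop the index $k$ and write
\[
\tau:=kt,\qquad f:=e^{i\tau b}\omega,\qquad J:=\p_y+i\tau b',\qquad\lambda_j:=b(y_j),\qquad z:=y-y_j\ \text{ near }y_j .
\]
We fix an even $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. The symbol $2Q$ denotes the concentric double of an interval $Q$.

\begin{itemize}
\item \emph{Local norms.} For an interval $Q$, set
\[
\|h\|_{m,Q}:=\sum_{l\le m}|Q|^{l-1/2}\|\p_y^lh\|_{L^2(Q)},\qquad [h]_Q:=\|h\|_{1,Q}+k|Q|\,\|h\|_{0,Q}.
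\]
For $m\geq1$, $\|\cdot\|_{m,Q}$ is an algebra norm. Up to constants, it controls the $L^\infty(Q)$ norm and $\|\cdot\|_{m,Q'}$ for all $Q'\subset Q$.

\item \emph{Spectral region.} Fix $\Lambda\geq\|b\|_{L^\infty}+2$ larger than twice the norms of all the $L_k$ on $L^2$, $H^1$ and $H^2$. Let $\mathcal R:=\{\lambda+i\epsilon:|\lambda|\le3\Lambda,\ 0<\epsilon\le1\}$. For $\zeta\in\mathcal R$, put $\delta_j:=|\zeta-\lambda_j|^{1/n_j}$ and $\mu:=\min_j|\zeta-\lambda_j|$.

\item \emph{Weights.} Fix $r_0$ so small that the intervals $S_j:=\{|z|\le r_0\}$ have disjoint doubles, and that on $S_j$
\[
|b-\lambda_j|\approx|z|^{n_j},\qquad|b'|\approx|z|^{n_j-1},\qquad b''/(b-\lambda_j)\approx z^{-2}.
\]
Set $\rho:=|z|+\delta_j$ and $\sigma:=\rho^{n_j}$ on $S_j$, and $\rho=\sigma:=1$ elsewhere. Then $\mu+|b-\zeta|\lesssim\sigma$, and $|b^{(l)}|\lesssim\sigma\rho^{-l}$ for $1\le l\le6$. The space $E$ is $H^1(\T)$ with the norm
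\[
\|h\|_E^2:=\int_\T|h'|^2+(k^2+\rho^{-2})|h|^2 ,
\]
and $E^*$ is its dual. Note that $|h|\lesssim\rho^{1/2}\|h\|_E$.

\item \emph{Cores and necks.} Fix $c_0$ so small that the \emph{core} $\{|z|\le4c_0\delta_j\}$ lies in $S_j$ and $|b-\lambda_j|\le|\zeta-\lambda_j|/2$ there. Thus $|b-\zeta|\approx\sigma$ on the cores. Fix $C_0$ so large that $|b-\lambda_j|\ge2|\zeta-\lambda_j|$ on the \emph{neck} $\{C_0\delta_j\le|z|\le r_0\}$, which may be empty.

\item \emph{Spectral intervals.} For fixed $\epsilon$, cover $[-2\Lambda,2\Lambda]$ with bounded overlap by intervals $I\subset[-3\Lambda,3\Lambda]$ on which $\mu\approx|I|$ and each $|\zeta-\lambda_j|$ varies by at most a factor $2$. There are $O(1)$ of them for each dyadic value of $\mu\gtrsim\epsilon$. Let $\chi_I$ be a subordinate partition of unity with $|\chi_I'|\lesssim|I|^{-1}$, and let $\langle h\rangle_I^2:=|I|^{-1}\int_I|h|^2d\lambda$.

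\item \emph{Cells.} Cover $\T$ by intervals $Q$, called cells, whose doubles have bounded overlap and satisfy $\rho\approx|Q|$ on $2Q$. We take them so short that either $2Q$ lies in a core, or $|b'|\approx\sigma/\rho$ on $2Q$. There are $O(1)$ cells for each dyadic value of $\rho$, and the same cells serve for all $\lambda\in I$. In an estimate on $Q$ (or $Q'$), the letters $\rho,\sigma$ (or $\rho',\sigma'$) denote the values at the center. Let $\chi_Q$ be a subordinate partition of unity with $|\chi_Q'|\lesssim1/\rho$, and set $[g]_Q^*:=\rho^{1/2}\|\chi_Qg\|_{E^*}$.
\end{itemize}

\section{Spectral property and representation formula}\label{sec:rep}

We adapt the notion of embedded eigenvalue in \cite{WZZ19,BCJ} to level sets that contain both critical and regular points. Near a regular point of the level set, $(b-\lambda-i0)^{-1}$ means ${\rm P.V.}(b-\lambda)^{-1}+i\pi\delta(b-\lambda)$.

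\begin{definition}\label{def:mode}
For $\lambda\in\R$ let $\mathcal C_\lambda:=\{y_j:\lambda_j=\lambda\}$. A singular limiting mode at $\lambda$ is a nonzero $u\in H^1(\T)$ such that $u=O(|b-\lambda|)$ near $\mathcal C_\lambda$ and
\[
-u''+k^2u+\frac{b''u}{b-\lambda-i0}=0\quad\text{in }\mathcal D'(\T\setminus\mathcal C_\lambda).
\]
\end{definition}

If the level set has no regular point, then $\Delta_ku$ is a bounded eigenfunction of $L_k$. If it has regular points but no critical point, the definition is the one in \cite{BCJ}. Hence \cite[Assumption 1.1]{BCJ} implies Assumption \ref{ass}.

The operator $L_k$ is a compact perturbation of multiplication by $b$, so its spectrum is real. For $\epsilon>0$ the solution of \eqref{ray} is therefore $\phi=-\Delta_k^{-1}(L_k-\zeta)^{-1}\omega_0$, and $i\phi=\int_0^\infty e^{i\zeta\tau}\psi\,d\tau$. For $\tau\ge1$ we invert this transform on the line $\epsilon=1/\tau$:
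\begin{equation}\label{rep}
\psi(\tau)=\cF[\phi],\qquad\cF[U]:=\frac i{2\pi}\int_\R e^{-i\zeta\tau}U(\cdot,\zeta)\,d\lambda,\qquad\zeta=\lambda+\frac i\tau .
\end{equation}
Here $|e^{-i\zeta\tau}|=e$ and $i\tau\cF[U]=\cF[\p_\lambda U]$. The integral converges as an improper integral, because the Neumann series gives
\begin{equation}\label{neumann}
\|\p_\lambda^m\Delta_k\phi\|_{H^l}\lesssim_m|\lambda|^{-1-m}\|\omega_0\|_{H^l},\qquad|\lambda|\ge\Lambda,\quad l\le2 .
\end{equation}

\begin{lemma}\label{short}
The bounds \eqref{bds} and \eqref{deg} hold for $0\le\tau\le\max(1,k^2)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{profile}
\p_\tau f=ib''e^{i\tau b}\psi,\qquad (e^{i\tau b}\psi)(y)=-\frac1{2k}\int_\R e^{-k|s|}e^{i\tau(b(y)-b(y+s))}f(y+s)\,ds .
\end{equation}
The first two $y$-derivatives of the phase are $O(k^2|s|)$. Hence the map $f\mapsto e^{i\tau b}\psi$ is $O(k^{-2})$ for each of the norms $\sum_{l\le m}k^{-l}\|\p_y^l\cdot\|_{L^p}$, where $m\le2$ and $p\in\{2,\infty\}$. By Gronwall's inequality, $\|f\|+k^2\|e^{i\tau b}\psi\|\lesssim\|\omega_0\|$ in these norms. It remains to note that $T\approx k^2$, $\|\p_y^l\omega_0\|_{L^\infty}\lesssim k^{l-2}M_k$ and $\|\p_y^l\omega_0\|_{L^2}\lesssim k^{l-5/2}M_k$ for $l\le2$.
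\end{proof}

\section{The limiting absorption principle}\label{sec:lap}

\subsection{The Cauchy kernel}
For $K\ge1$ let $\|h\|_{H^1_K}^2:=\|h'\|_{L^2}^2+K^2\|h\|_{L^2}^2$, and let $H^{-1}_K(\R)$ be the dual of $H^1_K(\R)$.

\begin{lemma}\label{cauchy}
The following bounds hold uniformly in $\epsilon>0$.
\begin{enumerate}
\item[(a)] If $0<\alpha\le1$ and $h$ is supported in an interval of bounded length, then for all $v,\tau\in\R$,
$\big|\int e^{-i\lambda\tau}h(\lambda)(v-\zeta)^{-1}d\lambda\big|\lesssim_\alpha\|h\|_{C^{0,\alpha}}$.
\item[(b)] $\|h(v)/(v-\zeta)\|_{L^2_\lambda H^{-1}_K}\lesssim K^{-1/2}\|h\|_{L^2}$.
\item[(c)] $\big\|\int H(v,\lambda)(v-\zeta)^{-1}d\lambda\big\|_{L^2_v}\lesssim\|H\|_{L^2_\lambda H^1_v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $(v-\zeta)^{-1}=i\int_0^\infty e^{-is(v-\zeta)}ds$. In (a), subtract $h(v)\chi(\lambda-v)$ from $h(\lambda)$. The difference gives an absolutely bounded integral, and the subtracted term gives $O(|h(v)|\,\|\widehat\chi\|_{L^1})$. By Plancherel's theorem, the square of the left side of (b) is at most
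\[
C\int_0^\infty\int_\R\frac{|\widehat h(\xi+s)|^2}{K^2+\xi^2}\,d\xi\,ds\lesssim K^{-1}\|h\|_{L^2}^2 .
\]
Part (c) is dual to (b) with $K=1$.
\end{proof}

On a cell that does not lie in a core we use $v=b/\sigma$ as a coordinate. Part (a), with the two variables exchanged, and part (b) then give
\begin{gather}
\Big|\int\frac{\chi_Qh}{b-\zeta}\,dy\Big|\lesssim\frac\rho\sigma\|h\|_{1,Q},\qquad\Big[\frac h{b-\zeta}\Big]_Q^*\lesssim\frac{\rho^2}\sigma\|h\|_{1,Q},\label{c1}\\
\Big\langle\Big[\frac{qh}{b-\zeta}\Big]_Q^*\Big\rangle_I\lesssim\frac{\rho^2}\sigma\Big(\frac\sigma\mu\Big)^{1/2}\|h\|_{0,Q}\,\sup_{\lambda\in I}\|q\|_{1,Q}\qquad\text{if $h$ is independent of $\lambda$}.\label{c2}
\end{gather}
These bounds are immediate for a cell in a core.

\subsection{Uniform invertibility}
We need two elementary facts. First, $\Re(1-s)^{-1}\ge(1+|s|)^{-1}$ for $|s|<1$. Taking $s=(\zeta-\lambda_j)/(b-\lambda_j)$, we find that on the neck
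\begin{equation}\label{neck}
\Re\frac{b''}{b-\zeta}\ge\frac{m_j''}{m_j}\approx\rho^{-2},\qquad m_j:=|b-\lambda_j|+|\zeta-\lambda_j|\approx|z|^{n_j}.
\end{equation}
Second, let $\lambda$ be real, let $O$ be the interval between two consecutive simple zeros of $b-\lambda$, and let $u\in H^1_0(O)$. Integration by parts gives the ground state identity
\begin{equation}\label{ground}
\int_O|u'|^2+\frac{b''}{b-\lambda}|u|^2=\int_O\Big|u'-\frac{b'}{b-\lambda}u\Big|^2 .
\end{equation}

\begin{proposition}\label{lap}
Uniformly in $k$ and $\zeta\in\mathcal R$, we have $\|u\|_E\lesssim\|Au\|_{E^*}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: reduction to one cell.} Only $O(1)$ cells are not contained in a neck. Each of them either has $\rho\approx1$, or lies within $O(\delta_j)$ of some $y_j$. By \eqref{c1}, for every $\eta>0$,
\[
\Big|\int\chi_Q\frac{b''|u|^2}{b-\zeta}\Big|\lesssim\rho^{-1}\|u\|_{0,Q}^{1/2}\|u\|_{1,Q}^{3/2}\lesssim\eta\|u\|_E^2+C_\eta\|u/\rho\|_{L^2(Q)}^2 .
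\]
We use this on the exceptional cells and \eqref{neck} on the others. The real part of $\int\bar u\,Au$ then gives
\begin{equation}\label{garding}
\|u\|_E^2\lesssim\|Au\|_{E^*}^2+\sum_{Q\text{ exceptional}}\|u/\rho\|^2_{L^2(Q)} .
\end{equation}
If the proposition fails, there are $k_\nu$, $\zeta_\nu$ and $u_\nu$ with $\|u_\nu\|_E=1$ and $\|Au_\nu\|_{E^*}\to0$. By \eqref{garding}, $\|u_\nu/\rho\|_{L^2(Q_\nu)}\gtrsim1$ for some exceptional cell $Q_\nu$. In particular $k_\nu|Q_\nu|\lesssim1$. We pass to subsequences freely. Weak convergence in $H^1_{\rm loc}$ implies convergence in $C^{1/4}_{\rm loc}$, so Lemma \ref{cauchy}(a) and the Plemelj formula allow us to pass to the limit at simple zeros of the denominator.

\textbf{Step 2: the case $|Q_\nu|\gtrsim1$.} We may assume that $k_\nu=k$, $\zeta_\nu\to\zeta$ and $u_\nu\rightharpoonup u\ne0$ in $H^1$. If $\Im\zeta>0$, then $\zeta$ is an eigenvalue, which is excluded. If $\zeta=\lambda$ is real, then $u$ solves the equation in Definition \ref{def:mode}. For $y_j\in\mathcal C_\lambda$ we have $u/z\in L^2(S_j)$, so $u(y_j)=0$. On each half of $S_j$, Kato's inequality gives $|u|''\ge\frac{b''}{b-\lambda}|u|$. The potential is positive, and $|b-\lambda|$ solves the corresponding equation. By the maximum principle $|u|\lesssim|b-\lambda|$ on $S_j$. Thus $u$ is a singular limiting mode, which is also excluded.

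\textbf{Step 3: the case $|Q_\nu|\approx\delta_j\to0$.} Let $U_\nu(Y):=\delta_j^{-1/2}u_\nu(y_j+\delta_jY)$. The functions $\delta_j^{-n_j}(b(y_j+\delta_jY)-\lambda_j)$ converge in $C^3_{\rm loc}$ to a nonzero multiple $B$ of $Y^{n_j}$. We obtain a limit $U\ne0$ with $U',\,KU,\,U/\langle Y\rangle\in L^2(\R)$ and
\[
-U''+K^2U+\frac{B''U}{B-\xi-i0}=0,\qquad K\ge0,\quad|\xi|=1,\quad\Im\xi\ge0 .
\]
We test with $\chi(Y/R)\bar U$, let $R\to\infty$, and use $BB''\ge0$, as in Fj{\o}rtoft's criterion.

If $\Im\xi>0$, the imaginary part gives $\int B''|U|^2|B-\xi|^{-2}=0$. The real part then reads $\int|U'|^2+K^2|U|^2+BB''|U|^2|B-\xi|^{-2}=0$, so $U=0$.

If $\xi=\pm1$, then $B''$ has the sign of $\xi$ at every zero of $B-\xi$. The imaginary part therefore forces $U$ to vanish at these zeros, and $U\in H^2_{\rm loc}$ by Hardy's inequality. Identity \eqref{ground} holds on every component of $\{B\ne\xi\}$, including the unbounded ones, since $U/\langle Y\rangle\in L^2$. Hence $U$ is a multiple of $B-\xi$ on each component. The multiple is zero on the unbounded components. It is then zero on the bounded one, if there is one, because $U\in C^1$. Again $U=0$, a contradiction.
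\end{proof}

Since $A:E\to E^*$ is Fredholm of index zero, it is invertible.

\begin{remark}\label{rem:large}
Step 2 does not occur if $k_\nu\to\infty$. So Proposition \ref{lap} holds for $k\ge k_*(b)$ without any spectral hypothesis. For large $k$ this excludes non-real eigenvalues, which satisfy $|\Im\zeta|\le k^{-2}\|b''\|_{L^\infty}$. It also excludes a singular limiting mode $u$ at a non-critical $\lambda$, since $A_{\lambda+i\epsilon}u\to0$ in $H^{-1}$. At each of the finitely many critical values, testing with $\bar u$ as in Step 1 gives $k^2\|u\|_{L^2}^2\lesssim\|u\|^2_{L^2}$. Hence the second part of Assumption \ref{ass} follows from the first when $\kappa$ is small. In particular, Theorems \ref{thm3}(iii) and \ref{thm4} are not vacuous.
\end{remark}

\section{Bounds on the Green's function}\label{sec:green}

Attach each cell to a nearest critical point, and define
\[
\Gamma(Q,Q'):=\begin{cases}\min\big((\rho/\rho')^{n_j},(\rho'/\rho)^{n_j-1}\big)&\text{if $Q,Q'$ are both attached to $y_j$},\\ \sigma\sigma'/\rho'&\text{otherwise}.\end{cases}
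\]
Summing geometric series, we see that
\begin{equation}\label{powers}
\sum_{Q'}\Gamma(Q,Q')\,m(Q')\lesssim m(Q)
\end{equation}
whenever $m(Q)=\rho^{s_j}$ on the cells attached to $y_j$, with fixed exponents $s_j\in(1-n_j,n_j)$.

\begin{proposition}\label{green}
Uniformly in $k$ and $\zeta\in\mathcal R$, we have $[u]_Q\lesssim\sum_{Q'}\Gamma(Q,Q')[Au]^*_{Q'}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: decay towards a critical point.} Put $d:=C_0\delta_j$ and $\chi_s:=\chi(z/s)$. We claim that there is a constant $C_*$ with the following property. If $2C_*d\le R\le r_0$ and $Au=0$ on $\{|z|<R\}$, then
\begin{equation}\label{inward}
s^{1/2}\|\chi_su\|_E\lesssim(s/R)^{n_j}u_R\quad\text{for }d\le s\le R/2,\qquad u_R:=\max_\pm|u(y_j\pm R)| .
\end{equation}
Since $A(\chi_su)=-2(\chi_s'u)'+\chi_s''u$, Proposition \ref{lap} gives
\begin{equation}\label{annulus}
s^{1/2}\|\chi_su\|_E\lesssim\sup_{s\le|z|\le2s}|u| .
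\end{equation}
By \eqref{neck} and Kato's inequality, $|u|''\ge(m_j''/m_j)|u|$ for $d<|z|<R$. Positive constants and $m_j$ are supersolutions. The maximum principle yields
\begin{equation}\label{barrier}
|u|\le u_d+C(|z|/R)^{n_j}u_R,\qquad d\le|z|\le R .
\end{equation}
Now take $s=C_*d$. Then
\[
u_d\le Cd^{1/2}\|\chi_su\|_E\le CC_*^{-1/2}\big(u_d+(C_*d/R)^{n_j}u_R\big),
\]
with $C$ independent of $C_*$. For large $C_*$ it follows that $u_d\lesssim(d/R)^{n_j}u_R$. Inserting this in \eqref{barrier} and \eqref{annulus} proves \eqref{inward}.

\textbf{Step 2: symmetry.} Let $\tilde\chi_Q$ be a cutoff adapted to $2Q$ and equal to $1$ on $Q$. Let $G(Q,Q')$ be the norm of $\tilde\chi_QA^{-1}\tilde\chi_{Q'}:E^*\to E$. It suffices to prove
\begin{equation}\label{G}
G(Q,Q')\lesssim(\rho'/\rho)^{1/2}\,\Gamma(Q,Q').
\end{equation}
Both sides are symmetric in $Q,Q'$, because the bilinear form $\int u_1Au_2$ is symmetric. We may thus assume $\rho\le\rho'$. Let $u=A^{-1}(\tilde\chi_{Q'}g)$ with $\|g\|_{E^*}=1$, so that $\|u\|_E\lesssim1$. Let $Q$ be attached to $y_j$.

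We first show that $G\lesssim(\rho/\rho')^{n_j-1/2}$. This is clear if $\rho\approx\rho'$. If $\rho\ll\rho'$, take for $R$ a small multiple of $\rho'$. Then $Au=0$ on $\{|z|<R\}$ and $u_R\lesssim R^{1/2}$, so \eqref{inward} with $s\approx\rho$ gives the bound. This proves \eqref{G} if $Q'$ is attached to $y_j$, or if $\rho'\approx1$.

In the remaining case, $Q'$ is attached to another point and $\rho'\ll1$. Then $Au=0$ on $S_j$. The cases already proved, applied to cells containing $y_j\pm r_0$, give $u_{r_0}\lesssim\sigma'(\rho')^{-1/2}$. Now \eqref{inward} with $R=r_0$ gives \eqref{G}.
\end{proof}

\section{Bounds on the spectral density function and higher order spectral regularity}\label{sec:sdf}

\subsection{The good derivative}
For a fixed $c\in(0,c_0]$, define
\[
Z:=\p_\lambda+a\p_y,\qquad a:=\frac{1-\chi_*}{b'},\qquad\chi_*:=\sum_j\chi\Big(\frac{y-y_j}{c\delta_j}\Big),\qquad q:=\frac{\chi_*}{b-\zeta}.
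\]
Thus $Z=\p_\lambda$ for $|z|\le c\delta_j$, and $Z=\p_\lambda+(b')^{-1}\p_y$ outside the sets $\{|z|\le2c\delta_j\}$. Only two values of $c$ will be used, and constants may depend on $c$. We have $Z(b-\zeta)=-\chi_*$, and $\chi_*$ is supported in the cores. Consequently
\begin{equation}\label{Zfacts}
Z^m\frac F{b-\zeta}=\frac{(Z+q)^mF}{b-\zeta},\qquad \rho^{-1}|\p_y^l\p_\lambda^ma|+|\p_y^l\p_\lambda^mq|\lesssim\rho^{-l}\sigma^{-1-m}\quad(l\le5,\ m\le3).
\end{equation}

\begin{lemma}\label{rec}
Let $w$ be a smooth function of $\lambda$ with values in $H^4(\T)$, and put $g_m:=Z^mAw$. For $m\le3$,
\begin{align}
[AZ^mw]^*_Q&\lesssim[g_m]_Q^*+\sum_{l<m}\sigma^{l-m}[Z^lw]_Q=:s_m(Q),\label{rec1}\\
[Z^mw]_Q&\lesssim\sum_{Q'}\Gamma(Q,Q')s_m(Q').\label{rec2}
\end{align}
If $Aw=\omega_0/(b-\zeta)$ on $Q\times I$, then
\begin{equation}\label{src}
[g_m]_Q^*\lesssim\frac{\rho^2}{\sigma^{1+m}}\|\omega_0\|_{m+1,Q},\qquad\langle[g_m]^*_Q\rangle_I\lesssim\frac{\rho^2}{\sigma^{1+m}}\Big(\frac\sigma\mu\Big)^{1/2}\|\omega_0\|_{m,Q}.
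\end{equation}
\end{lemma}

\begin{proof}
Since $\p_yZ=(Z+a')\p_y$, we have
\[
[Z^m,\p_y^2]w=\sum_{l<m}(p_l\p_y^2+\tilde p_l\p_y)Z^lw,\qquad|p_l|+\rho|p_l'|+\rho|\tilde p_l|\lesssim\sigma^{l-m}.
\]
After one integration by parts against the test function, these terms obey \eqref{rec1}. The commutator with the potential is
\[
\sum_{l<m}\binom ml\frac{(Z+q)^{m-l}b''}{b-\zeta}Z^lw,\qquad\text{where }\|(Z+q)^{m-l}b''\|_{1,Q}\lesssim\rho^{-2}\sigma^{1+l-m}.
\]
It obeys \eqref{rec1} by \eqref{c1}. Proposition \ref{green} gives \eqref{rec2}. Finally, \eqref{src} follows from \eqref{Zfacts}, \eqref{c1} and \eqref{c2}.
\end{proof}

\subsection{The case \texorpdfstring{$n=2$}{n=2}}
Fix $N_0\ge\max(1,2/r_0)$ such that distinct critical values are more than $4N_0^{-2}$ apart. We consider data that satisfy, for some $N\ge\max(k,N_0)$,
\begin{equation}\label{atom}
\|\p_y^l\omega_0\|_{L^2}\le N^{l-1/2}\quad(0\le l\le4),\qquad\text{and hence}\quad\|\p_y^l\omega_0\|_{L^\infty}\lesssim N^l\quad(0\le l\le3).
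\end{equation}
Near $y_j$, let $\alpha_0$ and $\alpha_1$ be the values of $\omega_0/b''$ and $(\omega_0/b'')'$ at $y_j$, and let $\fa$ be as in Theorem \ref{thm3}. Then $|\alpha_0|\lesssim1$, $|\alpha_1|\lesssim N$ and $|\fa|\lesssim N^2$. With the principal branch of the logarithm, set
\begin{gather*}
h_j:=\alpha_0\cosh kz+\alpha_1k^{-1}\sinh kz,\qquad G:=(b-\zeta)\log\big(N^2(b-\zeta)\big),\\
U_j:=h_j+\fa\,(b_j-G),\qquad P_j:=b''h_j+\fa\,(b_jb')'.
\end{gather*}
Direct differentiation verifies \eqref{exact}, and gives $AU_j=P_j/(b-\zeta)+k^2\fa\,(b_j-G)$. Since $(b_jb')'/b''=\frac32b''(y_j)z^2+O(z^3)$, the function $\omega_0-P_j$ vanishes at $y_j$ together with its first two derivatives. We decompose
\begin{equation}\label{decomp}
\phi=\phi^{\rm ex}+w,\qquad\phi^{\rm ex}:=\sum_j\vartheta_j\,\chi(Nz)\,U_j,\qquad\vartheta_j:=\chi(N^2|\zeta-\lambda_j|).
\end{equation}
Then $Aw=F/(b-\zeta)$, where
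\begin{equation}\label{F}
F=\omega_0-\sum_j\vartheta_j\Big\{\chi(Nz)\big(P_j+k^2\fa\,(b-\zeta)(b_j-G)\big)-(b-\zeta)[\p_y^2,\chi(Nz)]U_j\Big\}.
\end{equation}
Write $\delta:=\mu^{1/2}\lesssim\rho$ and $\beta(s):=N^2(1+Ns)^{-1/2}$.

\begin{proposition}\label{sdf}
Under \eqref{atom}, for all cells $Q$ and all spectral intervals $I$,
\begin{equation}\label{w}
\begin{gathered}{}
[w]_Q\lesssim\rho^2\beta(\rho),\qquad[Zw]_Q\lesssim\beta(\rho),\\
\langle[Z^2w]_Q\rangle_I\lesssim\frac{\beta(\delta)}{\delta\rho},\qquad\langle[Z^3w]_Q\rangle_I\lesssim\frac{\beta(\delta)(1+N\delta)}{\delta^3\rho}.
\end{gathered}
\end{equation}
With constants depending on $N$, the last two bounds also hold pointwise in $\lambda$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the source.} We claim that for $m\le3$,
\begin{equation}\label{Fsmall}
\|Z^mF\|_{1,Q}\lesssim(N\rho)^3\rho^{-2m}\qquad\text{if }N\rho\lesssim1,
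\end{equation}
and that on a cell in a core the same bound holds for $\|Z^mF\|_{2,Q}$.

The function $\log(|b-\zeta|/\rho^2)$ has bounded mean square on $Q$, and $ZG$ is supported in the cores. Hence $\|Z^mG\|_{1,Q}\lesssim\rho^{2-2m}(1+|\log N\rho|)$. In a core this bound also holds with two derivatives. Note also that $(b-\zeta)G'=b'(G+b-\zeta)$.

If $N\rho\approx1$, it follows that every term of \eqref{F} satisfies \eqref{Fsmall} separately. If $N\rho\ll1$, the cutoffs equal $1$, and
\[
F=\omega_0-P_j-k^2\fa\,(b-\zeta)(b_j-G).
\]
Taylor's theorem and \eqref{atom} give $\|\omega_0-P_j\|_{4,Q}\lesssim(N\rho)^3$. The last term contributes $O\big((N\rho)^4(1+|\log N\rho|)\rho^{-2m}\big)$. This proves the claim.

If $N\rho\gg1$, then $F=\omega_0$ on $Q$, and $\|\omega_0\|_{l,Q}\lesssim(N\rho)^{l-1/2}$ for $l\le4$. By \eqref{c1}, \eqref{Zfacts} and \eqref{src}, we conclude that
\begin{align}
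[g_m]_Q^*&\lesssim\rho^{-2m}\min\big((N\rho)^3,(N\rho)^{m+1/2}\big),&&m=0,1,\label{g01}\\
\langle[g_m]_Q^*\rangle_I&\lesssim\frac{\beta(\rho)}{\rho^{2m-2}}+\mathbf 1_{N\rho\ge1}\Big(\frac N\rho\Big)^{m-2}\frac{\beta(\rho)}{\delta\rho},&&m=2,3.\label{g23}
\end{align}

\textbf{Step 2: the recursion.} For $n=2$ we have $\Gamma\lesssim\min((\rho/\rho')^2,\rho'/\rho)$ for every pair of cells. By \eqref{g01}, $\sum_Q\rho^{-2}s_0(Q)\lesssim N^2$, so \eqref{rec2} gives $[w]_Q\lesssim N^2\rho^2$. Also $s_0\lesssim(N\rho)^{3/2}$, so \eqref{powers} gives $[w]_Q\lesssim(N\rho)^{3/2}$. This is the first bound.

It follows that $s_1\lesssim\beta(\rho)$. The second bound comes from \eqref{powers} with the exponents $0$ and $-1/2$.

For $m=2,3$ we use $\Gamma\lesssim\rho'/\rho$ and \eqref{g23}. The sums below run over dyadic $s\gtrsim\delta$:
\begin{align*}
\rho\,\langle[Z^2w]_Q\rangle_I&\lesssim\sum_s\Big(\frac{\beta(s)}s+\mathbf 1_{Ns\ge1}\frac{\beta(s)}\delta\Big)\lesssim\frac{\beta(\delta)}\delta,\\
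\rho\,\langle[Z^3w]_Q\rangle_I&\lesssim\sum_s\Big(\frac{\beta(s)}{s^3}+\frac{\beta(\delta)}{\delta s^2}+\frac{N\beta(s)}{\delta s}\Big)\lesssim\frac{\beta(\delta)(1+N\delta)}{\delta^3}.
\end{align*}
The pointwise version follows in the same way from $[g_m]_Q^*\lesssim_N\rho^{2-2m}$.
\end{proof}

\subsection{The case \texorpdfstring{$n\ge3$}{n>2}}
Here nothing is subtracted: we put $\phi^{\rm ex}:=0$, $w:=\phi$ and $F:=\omega_0$. Let $\gamma:=1-\frac1{2n}$.

\begin{proposition}\label{sdfdeg}
If $\omega_0$ is smooth and $\|\omega_0\|_{H^1}\le1$, then
\[
[w]_Q\lesssim\rho^2\sigma^{-1},\qquad\langle[Zw]_Q\rangle_I\lesssim\rho^2\sigma^{-2}(\sigma/\mu)^\gamma .
\]
\end{proposition}

\begin{proof}
We have $\|\omega_0\|_{1,Q}\lesssim1$. By \eqref{src}, $s_0\lesssim\rho^2/\sigma$. The first bound follows from \eqref{rec2} and \eqref{powers} with the exponents $2-n_j$. Then $\langle s_1\rangle_I\lesssim\mu^{-\gamma}\rho^2\sigma^{\gamma-2}$. We apply \eqref{powers} again, with the exponents $2+(\gamma-2)n_j\in(1-n_j,n_j)$.
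\end{proof}

\section{Proof of the main results}\label{sec:main}

By Lemma \ref{short} we may assume that $\tau\ge\max(1,k^2)$, so that $T\approx\tau$. We take $\epsilon=1/\tau$.

\subsection{Decomposition of the solution}
Cover $\T$ by intervals $D$ of two kinds, and write $r:=|D|$. The \emph{central} intervals are $\{|z|\le c_0\tau^{-1/n_j}/4\}$. The others are Whitney intervals: their doubles have bounded overlap, and $2D$ lies at distance $\approx r$ from the nearest critical point $y_j$. In both cases $\ell:=r^{n_j}\gtrsim1/\tau$.

Let $\theta_0:=\chi(\lambda/\Lambda)$. For central $D$ set $\theta_D:=0$. For the other intervals, set
\[
\theta_D:=\chi\Big(\frac{\lambda-\lambda_j}{C_1\ell}\Big)\ \text{ if }r\le r_1,\qquad\theta_D:=\theta_0\ \text{ if }r>r_1 .
\]
We choose $C_1$ large and then $r_1$ small, so that
\begin{equation}\label{incore}
D\subset\{|z|\le c_0\delta_j/4\}\qquad\text{for }\lambda\in\operatorname{supp}(\theta_0-\theta_D).
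\end{equation}
On $D$, formula \eqref{rep} splits as
\begin{align*}
\psi&=\cF[(1-\theta_0)\phi]+\cF[\phi^{\rm ex}]+\cF[(\theta_0-\theta_D)w]+\cF[\theta_Dw]\\
&=:\psi^\infty+\psi^{\rm ex}+\psi^{\rm core}+\psi^{\rm lay}.
\end{align*}
We apply $\Delta_k$ to obtain the corresponding parts of $\omega$. By \eqref{neumann}, after four integrations by parts,
\begin{equation}\label{infty}
\|\psi^\infty\|_{H^2}+\|\omega^\infty\|_{H^l}\lesssim\tau^{-4}\|\omega_0\|_{H^l},\qquad l=1,2 .
\end{equation}

\subsection{The core part}
Let $I$ meet the support of $\theta_0-\theta_D$. Put $\rho_I:=\min_I\delta_j\gtrsim r$, $\sigma_I:=\rho_I^{n_j}$ and $O_I:=\{|z|\le c_0\rho_I\}$. By \eqref{incore}, $D\subset\frac12O_I$. With $c=c_0$ we have $Z=\p_\lambda$ and $|b-\zeta|\approx\sigma_I$ on $O_I\times I$. We combine the equation $\Delta_kw=(b''w-F)/(b-\zeta)$ with the interior estimate
\[
\|h\|_{2,\frac12O_I}\lesssim\rho_I^2\|\Delta_kh\|_{0,O_I}+\|h\|_{1,O_I},
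\]
which is uniform in $k$. For $\nu=1,2$ and $m\le3$ this gives
\begin{equation}\label{core}
\|\p_\lambda^mw\|_{2,\frac12O_I}+\rho_I^2\|\Delta_k\p_\lambda^mw\|_{\nu,\frac12O_I}\lesssim\sum_{l\le m}\sigma_I^{l-m}\Big([Z^lw]_{O_I}+\frac{\rho_I^2}{\sigma_I}\|\p_\lambda^lF\|_{\nu,O_I}\Big).
\end{equation}
Since $|\p_\lambda^l(\theta_0-\theta_D)|\lesssim\sigma_I^{-l}$ on $I$, we may replace $w$ by $(\theta_0-\theta_D)w$ on the left.

\subsection{The critical layer part}
Let $D$ be a Whitney interval. On $2D\times\operatorname{supp}\theta_D$ we have $\rho\approx r$ and $\sigma\approx\ell$. If $c$ is small enough, we also have $Z=\p_\lambda+(b')^{-1}\p_y$ there. We rescale:
\[
v:=\frac{b(y)-\lambda_j}\ell,\quad\tilde\zeta:=\frac{\zeta-\lambda_j}\ell,\quad\tilde\lambda:=\Re\tilde\zeta,\quad W:=\frac\ell{r^2}w,\quad\sT:=\ell\tau\gtrsim1,\quad\sK:=1+kr .
\]
Both $v$ and $\tilde\lambda$ range over bounded sets. Let $V\Subset V_1\Subset V_2$ be the images of $D$, $\frac32D$, $2D$. The operator $r^2\Delta_k$ becomes
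\[
\cP=a_2\p_v^2+a_1\p_v-(kr)^2,\qquad a_2=(rb'/\ell)^2\approx1,\quad a_1=r^2b''/\ell ,
\]
with $a_1,a_2$ bounded in $C^4$. We have $\cP W=(a_1W-F)/(v-\tilde\zeta)$. Define
\[
\tilde\cF[U]:=\frac i{2\pi}\int e^{-i\tilde\zeta\sT}U\,d\tilde\lambda,\qquad\tilde Z:=\p_v+\p_{\tilde\lambda}=\ell Z,\qquad X:=\p_v+i\sT ,
\]
so that $X\tilde\cF[U]=\tilde\cF[\tilde ZU]$. With $\Psi:=\tilde\cF[\theta_DW]$ and $\Omega:=\cP\Psi$,
\begin{equation}\label{unscale}
\psi^{\rm lay}=e^{-i\lambda_j\tau}r^2\Psi,\qquad\omega^{\rm lay}=e^{-i\lambda_j\tau}\Omega,\qquad J=\frac{b'}\ell X,\qquad\Big|\frac{b'}\ell\Big|\approx\frac1r .
\end{equation}
Let $\Phi:=\eta\Psi$, where $\eta\in C_c^\infty(V_1)$ equals $1$ on $V$. On the support of $\theta_D$ put
\[
e_m(\tilde\lambda):=\sum_{l\le m}\|\tilde Z^lW\|_{H^1_\sK(V_2)},\qquad e^\flat_m(\tilde\lambda):=\sum_{l\le m}\|\tilde Z^lW\|_{H^1_\sK(V_1)},
\]
and extend these functions by zero. If $n\geq3$, or if $n=2$ and $Nr\gg1$, then $F=\omega_0$ on $2D$. In this case let $d_m:=\|\omega_0\|_{H^m(V_2)}$ and $d_m':=\|\omega_0\|_{C^m(V_2)}$. If $n=2$ and $Nr\lesssim1$, let $d_m=d_m':=(Nr)^3$.

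\begin{lemma}\label{layer}
Fix $p>1$. For $m\le2$ we have
\begin{align}
\|X^m\Omega\|_{L^\infty(V)}&\lesssim d_m'+\|e^\flat_{m+1}\|_{L^p}\qquad(m\le1),\label{l1}\\
\|X^m\Phi\|_{H^1}&\lesssim\|e_m^\flat\|_{L^1},\label{l2}\\
\|X^m\Omega\|_{L^2(V_1)}+\|X^m\Phi\|_{H^2}&\lesssim d_m+\|e_m^\flat\|_{L^2(V_2)}+\|e_m^\flat\|_{L^1}.\label{l3}
\end{align}
In the case $F=\omega_0$ we also have
\begin{equation}\label{gain}
e_m^\flat\lesssim k_m+\sK^{-3}e_m\quad\text{for a function $k_m(\tilde\lambda)$ with}\quad\|k_m\|_{L^2}\lesssim\sK^{-1/2}d_m .
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{l2} is immediate. Since $\tilde Z(v-\tilde\zeta)=0$,
\[
X^m\Omega=\tilde\cF\Big[\frac H{v-\tilde\zeta}\Big]-\tilde\cF\Big[\frac{\tilde Z^m(\theta_DF)}{v-\tilde\zeta}\Big],\qquad H:=\tilde Z^m(\theta_Da_1W).
\]
If $F=\omega_0$, Lemma \ref{cauchy}(a) bounds the second term pointwise by $C\sum_{l\le m}|\p_v^l\omega_0|$. Otherwise $\|\tilde Z^lF\|_{H^1(V_2)}\lesssim(Nr)^3$ for $l\le3$ by \eqref{Fsmall}, and the second term is estimated in the same way as the first, to which we now turn.

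The function $(s,\tilde\lambda)\mapsto(\eta H)(s+\tilde\lambda,\tilde\lambda)$ has norm $O(\|e^\flat_{m+1}\|_{L^p})$ in $W^{1,p}_{\tilde\lambda}H^1_s$. This space embeds in $C^{0,\alpha}(\R^2)$ for $\alpha=\min(\frac12,1-\frac1p)$. So $\eta H$ is H\"older continuous with the same bound, and Lemma \ref{cauchy}(a) gives \eqref{l1}.

For the first term in \eqref{l3}, we apply Lemma \ref{cauchy}(c) to the part $\tilde\lambda\in V_2$, after extending $H(\cdot,\tilde\lambda)$ from $V_1$ to $\R$. For $\tilde\lambda\notin V_2$ we use $|v-\tilde\zeta|\gtrsim1$.

For $U$ supported in $V_1$, pairing $\cP U$ with $U''$ gives $\|U\|_{H^2}\lesssim\|\cP U\|_{L^2}+\|U\|_{H^1}$, uniformly in $kr$. We apply this to $X^m\Phi$. As $\cP\Phi=\eta\Omega+[\cP,\eta]\Psi$ and $[X,\cP]=a_2'\p_v^2+a_1'\p_v$, induction on $m$ completes the proof of \eqref{l3}.

To prove \eqref{gain}, let $\tilde A:=-\cP+a_1/(v-\tilde\zeta)$, and let $\eta_1$ be a cutoff supported in $V_2$. For functions supported in $\operatorname{supp}\eta_1$, Proposition \ref{lap} says that $\|U\|_{H^1_\sK}\lesssim\|\tilde AU\|_{H^{-1}_\sK}$. The first two iterated commutators of $\tilde Z$ with $\tilde A$ are bounded from $H^1_\sK$ to $H^{-1}_\sK$ on such functions. Hence
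\[
\sum_{l\le m}\|\tilde Z^l(\eta_1W)\|_{H^1_\sK}\lesssim\sum_{l\le m}\Big\|\frac{\p_v^l(\eta_1\omega_0)}{v-\tilde\zeta}\Big\|_{H^{-1}_\sK}+\sK^{-1}\sum_{l\le m}\|\tilde Z^l[\cP,\eta_1]W\|_{L^2}.
\]
By Lemma \ref{cauchy}(b), the first sum on the right is $O(\sK^{-1/2}d_m)$ in $L^2_{\tilde\lambda}$. The operator $[\cP,\eta_1]$ is of first order with bounded coefficients. Applying the inequality with three nested cutoffs gives \eqref{gain}.
\end{proof}

Let $\Pi$ be the Fourier projection onto $\{|\xi|\le\sT/2\}$ on $\R_v$. The symbol of $X$ has modulus at least $\sT/2$ there. Also $\|U\|_{L^\infty}^2\le2\|U\|_{L^2}\|XU\|_{L^2}$. Therefore, for $l=0,1$,
\begin{equation}\label{freq}
\|\Pi U\|_{H^s}\le\frac2\sT\|\Pi XU\|_{H^s},\qquad\|(1-\Pi)\p_v^lU\|_{L^\infty}\lesssim\sT^{l-2}\big(\|U\|_{H^2}+\|XU\|_{H^2}\big).
\end{equation}

\subsection{Proof of Theorem \ref{thm2}}
Each nonzero $\Pi_N\omega_0$ is $O(N^{1/2}\|\Pi_N\omega_0\|_{L^2})$ times a function satisfying \eqref{atom}, with parameter $\max(2N,N_0)\approx N$. Also, \eqref{b2} follows from \eqref{b1} and \eqref{b5}. So it suffices to show that \eqref{atom} implies
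\begin{subequations}\label{goal}
\begin{align}
|\psi|&\lesssim N^2\tau^{-2},\qquad|J\psi|\lesssim N^2\tau^{-3/2},\label{goal1}\\
|J^m\omega|&\lesssim N^2\big(\tau^{-1/2}+\min(|b'|,k^{-1})\big)^{2-m},&&m=0,1,\label{goal2}\\
\|J^m\omega\|_{L^2}&\lesssim N^2k^{m-5/2}\Theta,&&m=0,1,2.\label{goal3}
\end{align}
\end{subequations}
For $\psi^\infty$ and $\omega^\infty$ these bounds follow from \eqref{infty} and $\tau\ge k^2$. We treat the other three parts in turn. We use the following bound for a sum over dyadic $\delta$:
\begin{equation}\label{S}
\begin{split}
S&:=\sum_{\delta\gtrsim\tau^{-1/2}}\delta\beta(\delta)\min\Big(1,\frac{1+N\delta}{\tau\delta^2}\Big)\\
&\lesssim\sum_{\delta\gtrsim\tau^{-1/2}}\frac{N^2}{\tau\delta}+\sum_\delta N^{3/2}\delta^{1/2}\min\Big(1,\frac N{\tau\delta}\Big)\lesssim N^2\tau^{-1/2}.
\end{split}
\end{equation}

\textbf{Step 1: the explicit part.} It vanishes unless $\tau\ge N^2/2$, and it is supported where $|z|\le2/N$. Put $\varphi:=e^{i\tau b}\psi^{\rm ex}$ and $\epsilon':=N^2/\tau$. The substitution $\lambda=b(y)-s/N^2$ gives, near $y_j$,
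\[
\varphi=\frac{ie\,\chi(Nz)}{2\pi N^2}\int e^{is/\epsilon'}\chi\big(|N^2b_j-s+i\epsilon'|\big)\Big(h_j+\fa b_j-\frac\fa{N^2}(s-i\epsilon')\log(s-i\epsilon')\Big)ds .
\]
Each $y$-derivative costs a factor $N$ and does not act on the logarithm. We integrate by parts twice in $s$, and apply Lemma \ref{cauchy}(a) to the term containing $(s-i\epsilon')^{-1}$. This gives $|\p_y^l\varphi|\lesssim N^{2+l}\tau^{-2}$ for $l\le4$, and hence \eqref{goal1}. Next,
\[
e^{i\tau b}\omega^{\rm ex}=\varphi''-2i\tau b'\varphi'-(i\tau b''+\tau^2(b')^2+k^2)\varphi .
\]
Thus $|J^m\omega^{\rm ex}|\lesssim N^2(\tau^{-1/2}+|z|)^{2-m}$ for $m\le2$. Since $\tau^{-1/2}+|z|\lesssim1/N\le1/k$, both \eqref{goal2} and \eqref{goal3} follow.

\textbf{Step 2: the core part.} Write
\[
\psi^{\rm core}=-\tau^{-2}\sum_I\cF\big[\chi_I\,\p_\lambda^2((\theta_0-\theta_D)w)\big].
\]
We estimate each term either directly or after one more integration by parts. Step 1 in the proof of Proposition \ref{sdf} shows that $\|\p_\lambda^lF\|_{2,O_I}\lesssim\rho_I^{2-2l}\beta(\rho_I)$. So \eqref{core}, \eqref{w} and $\rho_I\gtrsim r$ give
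\[
\|\psi^{\rm core}\|_{2,D}+r^2\|\omega^{\rm core}\|_{2,D}\lesssim\tau^{-2}r^{-1}S\lesssim N^2\tau^{-5/2}r^{-1}.
\]
On $D$ we have $|b'|\lesssim r$ and $\tau r^2\gtrsim1$, so each application of $J$ costs at most $\tau r$. This proves \eqref{goal1}. It also gives
\begin{align*}
|J^m\omega^{\rm core}|&\lesssim N^2\tau^{m-5/2}r^{m-3}\lesssim N^2\tau^{(m-2)/2},&&m\le1,\\
\|J^m\omega^{\rm core}\|_{L^2(D)}&\lesssim N^2(\tau r)^{m-5/2},&&m\le2.
\end{align*}
The first line gives \eqref{goal2}. The second sums over $D$ to $O(N^2k^{m-5/2})$, because $\tau r\gtrsim\tau^{1/2}\ge k$.

\textbf{Step 3: the critical layer part of the stream function.} Let $\sN:=Nr$. The intervals $I$ that occur have $\tau^{-1/2}\lesssim\delta\lesssim r$, and rescaled length $\approx\delta^2/r^2$. By \eqref{w},
\begin{equation}\label{e}
e_1\lesssim\sN^2,\qquad\langle e_2\rangle_I\lesssim\frac{r^3\beta(\delta)}\delta,\qquad\langle e_3\rangle_I\lesssim\frac{r^5\beta(\delta)(1+N\delta)}{\delta^3}.
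\end{equation}
Summing over $I$, we get
\begin{equation}\label{e2}
\|e_2\|_{L^{3/2}}\lesssim\sN^2,\qquad\|e_2\|^2_{L^2}\lesssim r^4\sum_\delta\beta(\delta)^2\lesssim\sN^4\log\big(2+\min(\sT,\tau/N^2)\big).
\end{equation}
If $b$ is not resonant, then $\delta\approx r$ for $\lambda\in b(2D)$. Hence in all cases
\begin{equation}\label{e3}
\|e_2\|_{L^2(V_2)}\lesssim\sN^2\Theta .
\end{equation}
For $m\le2$ we have $d_m+d'_m\lesssim\sN^2$. Lemma \ref{layer} now gives
\[
\|\Phi\|_{H^2}+\|X\Phi\|_{H^2}+\|X^2\Phi\|_{H^1}\lesssim\sN^2,\qquad\|X^2\Phi\|_{H^2}\lesssim\sN^2\sT^{1/2}.
\]
By \eqref{freq}, $|\Phi|\lesssim\sN^2\sT^{-2}$ and $|(1-\Pi)X\Phi|\lesssim\sN^2\sT^{-3/2}$.

To bound $\Pi X\Phi$, write $X^2\Phi=\sum_I\Phi_I$ with $\Phi_I:=\tilde\cF[\chi_I\tilde Z^2(\eta\theta_DW)]$. By \eqref{e},
\[
\|\Phi_I\|_{H^1}\lesssim r\delta\beta(\delta),\qquad\sT^{-1}\|X\Phi_I\|_{H^1}\lesssim r\delta\beta(\delta)\frac{1+N\delta}{\tau\delta^2}.
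\]
So \eqref{freq} and \eqref{S} give $\|\Pi X\Phi\|_{H^1}\lesssim\sT^{-1}rS\lesssim\sN^2\sT^{-3/2}$. In view of \eqref{unscale}, these bounds on $\Phi$ and $X\Phi$ are \eqref{goal1}.

\textbf{Step 4: the critical layer part of the vorticity.} From \eqref{l1} with $p=3/2$, \eqref{l3} and \eqref{e}--\eqref{e3}, we obtain
\[
|J^m\omega^{\rm lay}|\lesssim N^2r^{2-m}\quad(m\le1),\qquad\|J^m\omega^{\rm lay}\|_{L^2(D)}\lesssim N^2r^{5/2-m}\Theta\quad(m\le2).
\]
This is enough for the intervals with $kr\lesssim1$.

If $kr\gg1$, then $1\ll\sK\lesssim\sN$, $F=\omega_0$, $d_m'\lesssim\sN^m$ and $d_m\lesssim\sN^{m-1/2}$. By \eqref{l1} and \eqref{gain}, for $m\le1$,
\[
\|X^m\Omega\|_{L^\infty(V)}\lesssim\sN^m+\sK^{-1/2}\sN^{m+1/2}+\sK^{-3}\sN^2\lesssim\sN^2\sK^{m-2}.
\]
This is \eqref{goal2}. Similarly, \eqref{l3} and \eqref{gain} give, for $m\le2$,
\begin{align*}
\|J^m\omega^{\rm lay}\|_{L^2(D)}&\lesssim r^{1/2-m}\big(d_m+\sK^{-3}\sN^2\Theta\big)\\
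&\lesssim\sum_{l\le m}N^{m-l}\|\p_y^l\omega_0\|_{L^2(2D)}+(kr)^{-1/2}N^2k^{m-5/2}\Theta .
\end{align*}
We sum the squares over $D$. The first term contributes $O(N^{m-1/2})$, and $N^{m-1/2}\le N^2k^{m-5/2}$. This proves \eqref{goal3} and the theorem. \qed

\subsection{Proof of \texorpdfstring{\eqref{2d1} and \eqref{2d2}}{the bounds in physical space}}
Minkowski's inequality gives $\|(M_k)\|_{\ell^2}\lesssim\|\omega_0\|_{B^{5/2}_{2,1}}$. Only $O(N)$ values of $k$ contribute at frequency $N$, so $\|(M_k)\|_{\ell^1}\lesssim\|\omega_0\|_{B^3_{2,1}}$. Since $T\gtrsim|k|\langle t\rangle$, the left side of \eqref{2d1} is $O(\sum_k|k|^{-1}M_k)$, which proves \eqref{2d1}. Summing \eqref{b3} proves \eqref{2d2}. Finally $H^s\subset B^{s'}_{2,1}$ for $s>s'$. The failure at the endpoints is shown in Section \ref{sec:fail}. \qed

\subsection{Proof of Theorem \ref{thm4}}
By density, assume that $\omega_0$ is smooth and $\|\omega_0\|_{H^1}\le1$. The part $\psi^\infty$ is covered by \eqref{infty}.

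For the core part we integrate by parts once, and use \eqref{core} with $\nu=m=1$ and Proposition \ref{sdfdeg}. The quantities $|\psi^{\rm core}|$, $|\p_y\psi^{\rm core}|$ and $|\omega^{\rm core}|$ are then bounded, with $l=0,1,2$ respectively, by
\[
\frac C\tau\sum_I\frac{\rho_I^{2-l}}{\sigma_I}\Big(\frac{|I|}{\sigma_I}\Big)^{1-\gamma}\lesssim\frac1\tau\sum_{\text{dyadic }s\gtrsim1/\tau}s^{\frac{2-l}n-1}\lesssim\tau^{\frac{l-2}n}.
\]
Here we used $\rho_I\lesssim\sigma_I^{1/n}$, $|I|\lesssim\sigma_I$ and $n\ge3$.

For the critical layer part, Proposition \ref{sdfdeg} gives $\langle e_1\rangle_I\lesssim(\ell/\mu)^\gamma$, where $\sT^{-1}\lesssim\mu/\ell\lesssim1$. Thus $\|e_1\|_{L^p}\lesssim1$ for a fixed $p\in(1,1/\gamma)$, and $\|e_1\|_{L^2}\lesssim\sT^{1/2}$. Also $d_0'+d_1\lesssim1$. Lemma \ref{layer} gives
\[
\|\Omega\|_{L^\infty(V)}+\|X\Phi\|_{H^1}\lesssim1,\qquad\|\Phi\|_{H^2}+\|X\Phi\|_{H^2}\lesssim\sT^{1/2}.
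\]
By \eqref{freq}, $|\Phi|\lesssim\sT^{-1}\lesssim\sT^{-2/n}$ and $|\p_v\Phi|\lesssim\sT^{-1/2}\lesssim\sT^{-1/n}$. Since $\sT\gtrsim r^n\tau$, \eqref{deg} follows from \eqref{unscale}. The bound on the velocity follows by summing in $k$.

For the lower bounds, fix $k$ and a datum with $\omega_0(y_j)\ne0$, where $n_j=n$. By \eqref{profile} and \eqref{deg}, $|f-\omega_0|\lesssim|z|^{n-2}\tau^{1-2/n}$. Hence for a small fixed $\varepsilon>0$, as $\tau\to\infty$,
\[
e^{i\lambda_j\tau}\p_y^2\psi=\omega_0(y_j)+O(\varepsilon)+o(1)\qquad\text{for }|z|\le\varepsilon\tau^{-1/n}.
\]
The first difference of $\p_y\psi$ across this interval has size $\gtrsim\tau^{-1/n}$, and the second difference of $\psi$ has size $\gtrsim\tau^{-2/n}$. Finally, $|\omega(\tau,y_j)|=|\omega_0(y_j)|$. \qed

\section{Asymptotics and optimality}\label{sec:opt}

In this section $n=2$, and $k$ and $y_j$ are fixed. We first take $\omega_0\in H^4$. A multiple of it satisfies \eqref{atom} with $N=\max(k,N_0)$. Constants may now depend on $k$ and $\omega_0$, so all the bounds in \eqref{w} hold pointwise. For $\zeta$ near $\lambda_j$ we have $\delta=\delta_j$, and $w$ is holomorphic in $\zeta$, since the cutoffs $\vartheta_i$ are constant there.

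\subsection{Proof of \texorpdfstring{\eqref{selfsim}}{the self-similar limit}}
\textbf{Step 1: the functional $\fb$.} As $\zeta\to\lambda_j$, the functions $w$ are bounded in $H^1$ and $|w|\lesssim\rho^2$. Any weak limit is $O(|b-\lambda_j|)$ near $\mathcal C_{\lambda_j}$, and solves the limit of the equation $Aw=F/(b-\zeta)$ away from $\mathcal C_{\lambda_j}$. By Assumption \ref{ass} there is only one such function, which we call $w_*$. So $w\to w_*$ uniformly.

Introduce the flux $\fp:=(b-\zeta)w'-b'w$, and let $\fp_0(\zeta):=\fp(y_j,\zeta)=(\lambda_j-\zeta)w'(y_j)$. By \eqref{Fsmall}, \eqref{w} and \eqref{core},
\begin{equation}\label{flux}
\fp'=k^2(b-\zeta)w-F=O(\rho^3),\qquad|\p_\lambda^m\fp_0|\lesssim\delta^{3-2m}\quad(m\le3).
\end{equation}
Let $\zeta=\lambda_j+\xi/\tau$, with $\xi$ in a compact subset of the open upper half plane. Then $|b-\zeta|\approx\rho^2$ on $S_j$, so
\begin{equation}\label{quot}
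\Big(\frac w{b-\zeta}\Big)'=\frac\fp{(b-\zeta)^2}=\frac{\fp_0}{(b-\zeta)^2}+O(1).
\end{equation}
Letting $\tau\to\infty$, we see that $w_*/(b-\lambda_j)$ is Lipschitz on each side of $y_j$. Let $C_\pm$ be its limits as $z\to0\pm$, and define $\fb:=C_+-C_-$.

\textbf{Step 2: the inner limit.} The function $\mathcal W(\xi):=\int_\R(B-\xi)^{-2}dY$ is holomorphic off the range of $B$ and homogeneous of degree $-3/2$. It is positive for real $\xi$ outside that range. Hence $\mathcal W=\mathcal W_0\xi^{-3/2}$ in the upper half plane, with $\mathcal W_0\ne0$. Integrate \eqref{quot} from $y_j\pm R$ to $y_j+Y/\sqrt\tau$. Let $\tau\to\infty$, and then $R\to0$. We obtain, locally uniformly in $\xi$,
\begin{gather}
\tau^{3/2}\fp_0(\lambda_j+\xi/\tau)\to\fb/\mathcal W(\xi),\label{p0}\\
\tau w\Big(y_j+\frac Y{\sqrt\tau},\lambda_j+\frac\xi\tau\Big)\to\frac{C_++C_-}2(B(Y)-\xi)+\fb\,\mathcal H(Y,\xi),\notag
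\end{gather}
where
\[
\mathcal H(Y,\xi):=\frac{B(Y)-\xi}{\mathcal W(\xi)}\int_0^Y\frac{dY'}{(B(Y')-\xi)^2}.
\]
By holomorphy the $\xi$-derivatives converge as well. At the same points, $\p_\xi^3(\tau U_j)\to-\fa\,(B(Y)-\xi)^{-2}$.

\textbf{Step 3: the limit in time.} Three integrations by parts in \eqref{rep} give
\[
\tau^2e^{i\lambda_j\tau}\psi\Big(\tau,y_j+\frac Y{\sqrt\tau}\Big)=-\frac1{2\pi}\int_{\R+i}e^{-i\xi}\,\p_\xi^3\Big[\tau\phi\Big(y_j+\frac Y{\sqrt\tau},\lambda_j+\frac\xi\tau\Big)\Big]d\xi .
\]
If $|\Re\xi|\ge R$ and $R$ is large in terms of $Y$, the point satisfies $|z|\le c_0\delta_j/4$. There $|\p_\lambda^3\phi|\lesssim\delta^{-3}\delta_j^{-1}$ for $|\lambda|\le2\Lambda$, by \eqref{decomp} and \eqref{w}. For larger $|\lambda|$ we use \eqref{neumann}. So this range contributes $O(R^{-1}+\tau^{-1/2})$, and we may pass to the limit. By the residue theorem, the limit is $-\fa\,e^{-iB(Y)}+\fb\,\Xi(Y)$, where
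\[
\Xi(Y):=-\frac1{2\pi}\int_{\R+i}e^{-i\xi}\,\p_\xi^3\mathcal H(Y,\xi)\,d\xi .
\]
The integrand and its $Y$-derivatives are $O(|\xi|^{-5/2})$, locally uniformly in $Y$. Thus $\Xi$ is smooth and odd. Since $\p_Y\mathcal H(0,\xi)=-\xi^{1/2}/\mathcal W_0$,
\[
\Xi'(0)=\frac3{16\pi\mathcal W_0}\int_{\R+i}e^{-i\xi}\xi^{-5/2}d\xi .
\]
By Hankel's formula the last integral has modulus $2\pi/\Gamma(5/2)$, so $\Xi'(0)\ne0$.

By Theorem \ref{thm2}, the left side of \eqref{selfsim} is $O(M_k)$ in $C^3$ on bounded sets of $Y$. The convergence therefore holds in $C^2_{\rm loc}$, and $|\fb|\lesssim M_k$. As $\mathcal B_k\subset C^2$, also $|\fa|\lesssim M_k$. By density, $\fb$ and \eqref{selfsim} extend to $\mathcal B_k$. \qed

\subsection{Proof of Theorem \ref{thm3}(i), (ii) and of the thresholds in Theorem \ref{thm1}}\label{sec:fail}
For $0\le z\le r_0$, solve the Volterra equation (compare \cite{WZZ19})
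\[
g(y)=1+k^2\int_{y_j}^yb_j(y')^{-2}\int_{y_j}^{y'}b_j(y'')^2g(y'')\,dy''dy' .
\]
Then $\varphi:=b_jg$ satisfies $A_{\lambda_j}\varphi=0$ for $z>0$, and this equation gives $|\varphi^{(l)}|\lesssim z^{2-l}$ for $l\le5$. For $s\le r_0/2$, consider the datum
\[
\omega^s:=-\mathbf 1_{z>0}\,b_j\,[\p_y^2,\chi(z/s)]\varphi,\qquad\|\omega^s\|_{H^l}\lesssim s^{5/2-l}\quad(l\le4).
\]
It vanishes near the critical points, so $\fa=0$ and $\phi^{\rm ex}=0$. By uniqueness, $w_*=\mathbf 1_{z>0}\chi(z/s)\varphi$, so $\fb=1$. Since $\fa$ is a nonzero functional, $\fa$ and $\fb$ are linearly independent.

By \eqref{selfsim}, at $y=y_j$,
\begin{equation}\label{limits}
\begin{gathered}
\tau^2e^{i\lambda_j\tau}\psi\to-\fa,\qquad\tau^{3/2}e^{i\lambda_j\tau}\p_y\psi\to\fb\,\Xi'(0),\\
\tau f\to ib''(y_j)\,\fa,\qquad\tau^{1/2}\p_yf\to-2ib''(y_j)\,\fb\,\Xi'(0).
\end{gathered}
\end{equation}
For the last limit, differentiate the first equation of \eqref{profile} in $y$ and integrate from $\tau$ to $\infty$, using \eqref{b4}. Moreover,
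\begin{equation}\label{even}
\frac\tau2\sum_\pm f\Big(\tau,y_j\pm\frac Y{\sqrt\tau}\Big)\to\fa\,\big(b''(y_j)^2Y^2+ib''(y_j)\big).
\end{equation}
If $\fa\ne0$, then \eqref{even} with large $Y$ rules out a bound $|f|\le C\tau^{-1}+o(|b'|^2)$. This proves (i).

By \eqref{limits}, part (ii) follows once we know that neither $\fa$ nor $\fb$ is bounded for the $H^{5/2}$ norm. For $\fa$ this holds because $H^{1/2}(\T)\not\subset L^\infty$. For $\fb$, note that
\[
|\langle\omega^s,\omega^{s'}\rangle_{H^{5/2}}|\lesssim\|\omega^s\|_{H^2}\|\omega^{s'}\|_{H^3}\lesssim(s/s')^{1/2}.
\]
So the sum of $\omega^s$ over $m$ distinct dyadic values of $s$ has $H^{5/2}$ norm $O(\sqrt m)$, while $\fb=m$. This proves (ii), and shows that \eqref{2d1} fails in $H^{5/2}$.

Finally, suppose that \eqref{2d2} holds with the $H^3$ norm. Take a trigonometric polynomial $\omega_0$ with zero mean in $x$, and average $t\,\omega(t,x+tb(y),y)$ over the two points $y=y_j\pm Y/\sqrt t$. By \eqref{even} and its complex conjugate, the limit as $t\to\infty$ is
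\[
\sum_ke^{ikx}\,\fa(\omega_{0k})\big(b''(y_j)^2Y^2+ib''(y_j)/k\big).
\]
Dividing by $Y^2$ and letting $Y\to\infty$, we get $|\Delta(\omega_0/b'')(x,y_j)|\le C\|\omega_0\|_{H^3}$, with $C$ independent of $\omega_0$. Hence $|\Delta\omega_0(x,y_j)|\le C\|\omega_0\|_{H^3}$. This is false, because point evaluation is unbounded on the $H^1$ functions of two variables with zero mean in $x$. The proof of Theorem \ref{thm1} is complete. \qed

\subsection{Proof of Theorem \ref{thm3}(iii)}
Let $p_1,\dots,p_m$ be the other points of the level set. The function $b-\lambda_j$ changes sign at each of them and not at $y_j$, so $m\ge2$. For $\lambda$ near $\lambda_j$, let $p_i(\lambda)$ be the zero of $b-\lambda$ near $p_i$. We claim that for all $\zeta\in\mathcal R$ close to $\lambda_j$,
\begin{equation}\label{lower}
\sum_i|Z^2w(p_i(\lambda),\zeta)|\gtrsim\delta^{-1}.
\end{equation}

Suppose not, and let $\zeta_\nu\to\lambda_j$ be a sequence along which the left side is $o(\delta^{-1})$. By \eqref{w}, a subsequence of $h_\nu:=\delta Z^2w(\cdot,\zeta_\nu)$ converges weakly in $H^1_{\rm loc}(\T\setminus\{y_j\})$ to some $h$, and $h(p_i)=0$ for all $i$. By \eqref{rec1}, $Ah_\nu\to0$ in $H^{-1}_{\rm loc}(\T\setminus\{y_j\})$. So $h''=(k^2+b''/(b-\lambda_j))h$ away from $y_j$, and $h\in H^2_{\rm loc}$ there by Hardy's inequality. Identity \eqref{ground} shows that $h=0$ on an arc between consecutive points $p_i$ that does not contain $y_j$. The Cauchy problem with data $h=h'=0$ has only the zero solution, even at a point $p_i$, where $|h/(b-\lambda_j)|\lesssim\sup|h'|$. Hence $h\equiv0$.

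We now show that the flux prevents this. By \eqref{p0} and the bound on $\p_\lambda^3\fp_0$ in \eqref{flux}, the second $\xi$-derivatives in \eqref{p0} converge uniformly on $\{|\xi|=1,\ \Im\xi>0\}$. Since $\fb\ne0$, this gives $\delta|\p_\lambda^2\fp_0|\gtrsim1$. Next, $\p_yZ^2\fp=(Z+a')^2\fp'$, which is $O(\rho/\delta+1/\rho)$ near $y_j$ by \eqref{flux}, \eqref{w} and \eqref{Fsmall}. For small fixed $R$ it follows that
\[
|\delta Z^2\fp-\delta\p_\lambda^2\fp_0|\le CR^2+o(1)\qquad\text{on }R\le z\le2R .
\]
On the same interval, $\delta Z^2\fp=(b-\zeta_\nu)h_\nu'-b'h_\nu+O_R(\delta)$ in $L^2$, which tends weakly to zero. For small $R$ these statements are incompatible. This proves \eqref{lower}.

Since $i\Delta_k\phi$ is the Laplace transform of $\omega$, equation \eqref{ray} gives
\[
f_\epsilon(y):=\epsilon\int_0^\infty e^{-\epsilon\tau}f(\tau,y)\,d\tau=\omega_0(y)-b''(y)\,\phi(y,b(y)+i\epsilon).
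\]
For $y$ near $p_i$ and small $\epsilon$ we have $\phi=w$ and $Z=\p_\lambda+(b')^{-1}\p_y$, and $w$ and $Zw$ are bounded. Thus
\[
f_\epsilon''(y)=-b''(y)\,b'(y)^2\,Z^2w(y,b(y)+i\epsilon)+O(1).
\]
Using \eqref{lower} and $b'b''(p_i)\ne0$, we find for a small fixed $s>0$ that
\[
\|f_\epsilon''\|_{L^2}^2+1\gtrsim\int_{|\lambda-\lambda_j|<s}\frac{d\lambda}{|\lambda-\lambda_j|+\epsilon}\gtrsim\log\frac1\epsilon .
\]
If $\|\p_y^2f(\tau)\|_{L^2}$ were $o(\sqrt{\log\tau})$, then $\|f_\epsilon''\|_{L^2}$ would be $o(\sqrt{\log(1/\epsilon)})$. This contradiction completes the proof. \qed

\end{document}
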